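\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, paralist}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\reg}{reg}
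\DeclareMathOperator{\gr}{gr}

\title{Strongly Cohen--Macaulay ideals of codimension 3\\ that cannot be linked to small deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n$, we construct a codimension 3 ideal that is generically a complete intersection, has Cohen--Macaulay Koszul homology, and has no ideal with fewer than $n$ generators in its linkage class. So the strongly Cohen--Macaulay ideals of codimension 3 do not all arise by linkage from ideals of bounded deviation. We also obtain such examples among smooth curves in $\bP^4$ and in every larger codimension.
\end{abstract}

\section*{Introduction.}

For every $D \ge 4$, we construct a perfect ideal of codimension 3 in a polynomial ring in $D+1$ variables over $\bC$ with the following properties. It is generically a complete intersection, all of its Koszul homology modules are Cohen--Macaulay, and no sequence of links takes it to an ideal with fewer than $D+1$ generators (Theorem~\ref{thm:main}).

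Ideals with Cohen--Macaulay Koszul homology are called strongly Cohen--Macaulay. This is a standard hypothesis in the study of blowup algebras \cite{hsv} and residual intersections \cite{hunekestrong}, and two general theorems supply it. Avramov and Herzog proved it for perfect ideals of deviation at most 2 \cite{ah}, and Huneke proved that it is preserved by an even number of links \cite{huneke}. These cover the perfect ideals of codimension 2 and the Gorenstein ideals of codimension 3, whose Koszul homology was computed by Avramov--Herzog \cite{ah} and Sam--Weyman \cite{sw}. The next case is that of arbitrary perfect ideals of codimension 3, studied by Vasconcelos \cite{vasconcelos}. Here the linkage class of a complete intersection is described in \cite{gnw}, and it misses some ideals of deviation 2 \cite{cvw}. As far as we know, every strongly Cohen--Macaulay generic complete intersection of codimension 3 found so far in a regular ring comes from the two theorems above. Our result shows that they do not give everything, and that this remains so if 2 is replaced by any other bound. (Sums of ideals in disjoint sets of variables also have large deviation, but their codimension grows with it.)

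Our ideals are obtained by adding two generators to a Hilbert--Burch ideal. We give an operation on such ideals that raises the deviation by 1 and keeps the Koszul homology Cohen--Macaulay. It combines a basic double link with two steps that are not links, and it works because the product of the Hilbert--Burch syzygies becomes a generator of the top Koszul homology. The iteration starts from a general curve of genus 10. To control the linkage class, we adapt an argument of Huneke and Ulrich \cite{hu}. In the last section we pass to smooth curves in $\bP^4$ and to larger codimension.

\section{Koszul homology and linkage.}

We write $R$ for a standard graded polynomial ring over $\bC$ and $\fm$ for its homogeneous maximal ideal. We use $\mu$ for the minimal number of generators and $\ell$ for length. If $I$ is perfect of codimension $c$, its {\bf deviation} is $\dev I = \mu(I)-c$, and $\type I$ is the last Betti number of $R/I$. The Koszul homology of a sequence $f$ is $\rH_\bullet(f)$. The ideal generated by $f$ is {\bf strongly Cohen--Macaulay} if every nonzero $\rH_j(f)$ is Cohen--Macaulay. This does not depend on the generators. It holds for perfect ideals of codimension 2 \cite{ah, huneke}.

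Two proper ideals $I$ and $J$ are {\bf linked} if $J = (\alpha):I$ and $I = (\alpha):J$ for a regular sequence $\alpha$. Links of a homogeneous ideal are taken in $R_\fm$, so they need not be homogeneous.

Let $f = (f_1,\dots,f_n)$ be forms of positive degree in three variables that generate an ideal of finite colength. We call $f$ {\bf balanced} if
\[
\ell(\rH_j(f)) = \binom{n-3}{j}\, \ell(\rH_0(f)) \qquad \text{for all } j.
\]
The following standard criterion reduces our problem to counting lengths.

\begin{lemma} \label{lem:length}
Let $I = (f_1,\dots,f_n) \subset R$ be a homogeneous perfect ideal of codimension $3$ that is generically a complete intersection. Let a bar denote reduction modulo a linear system of parameters of $R/I$. If $I$ is strongly Cohen--Macaulay, then $\bar f$ is balanced. Conversely, if $\ell(\rH_j(\bar f)) \le \binom{n-3}{j} \ell(\rH_0(\bar f))$ for all $j$, then $I$ is strongly Cohen--Macaulay.
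\end{lemma}

\begin{proof}
At each minimal prime of $I$, the $R/I$-module $\rH_j(f)$ is free of rank $\binom{n-3}{j}$. Its multiplicity is therefore $\binom{n-3}{j}\ell(\rH_0(\bar f))$. The length of $\rH_j(f) \otimes \bar R$ is at least this number, with equality if and only if $\rH_j(f)$ is Cohen--Macaulay. If $\rH_i(f)$ is Cohen--Macaulay for all $i<j$, then the parameters are a regular sequence on these modules, and so $\rH_j(f) \otimes \bar R = \rH_j(\bar f)$. Both statements follow by induction on $j$.
\end{proof}

Now let $(A,\fn)$ be a regular local ring of dimension $c$, and fix $D$. A sequence of $c$ elements of $\fn^D$ is {\bf good} if its image in $\fn^D/\fn^{D+1}$ is a regular sequence in $\gr A$. We consider the following condition on an ideal $I$ of $A$:
\begin{equation} \label{eqn:star}
\fn^{(c-1)(D-1)} \subseteq I \subseteq \fn^D, \quad \text{and $I$ contains a good sequence.}
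\end{equation}
Huneke and Ulrich showed that degree bounds of this kind prevent an ideal from being linked to a complete intersection \cite[Corollary 5.13]{hu}. Their method of deforming a chain of links also gives the next statement.

\begin{proposition} \label{prop:minimal}
Let $I \subset R$ be a homogeneous perfect ideal of codimension $c$. Assume that its reduction modulo some linear system of parameters of $R/I$ satisfies \eqref{eqn:star} after localization. Let $J$ be obtained from $I$ by $n$ links. Then $\dev J \ge \dev I$ if $n$ is even, and $\dev J \ge \type I$ if $n$ is odd.
\end{proposition}

\begin{proof}
First let $K \subset A$ satisfy \eqref{eqn:star}, let $\alpha \subset K$ be good, and put $K' = (\alpha):K$. The associated graded ring of $A/(\alpha)$ is a complete intersection of socle degree $s = c(D-1)$. In $A/(\alpha)$, the annihilator of $\fn^i$ contains $\fn^{s+1-i}$, and the two have the same length because the Hilbert function is symmetric. So taking annihilators exchanges $\fn^D$ and $\fn^{(c-1)(D-1)}$, and $K'$ satisfies \eqref{eqn:star}. Since $K, K' \subseteq \fn^D$, the sequence $\alpha$ is part of a minimal generating set of both ideals. Also, $K'/(\alpha)$ and $K/(\alpha)$ are the canonical modules of $A/K$ and $A/K'$. Hence
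\begin{equation} \label{eqn:swap}
\dev K' = \type K, \qquad \type K' = \dev K.
\end{equation}

We will use that links of perfect ideals are perfect \cite{ps}, and that a link $(\gamma):K$ of a perfect ideal in a regular local ring $B$ commutes with reduction modulo any sequence that is regular on $B/(\gamma)$. The latter holds because $((\gamma):K)/(\gamma)$ is the dual of the maximal Cohen--Macaulay module $B/K$ over the Gorenstein ring $B/(\gamma)$.

Let $I_\fm = I_0, I_1, \dots, I_n = J$ be a chain of links. Put $B = R[t]_{(\fm,t)}$, and let $A$ be the quotient of $B_{\fm B}$ by the given linear forms. Then $A$ is regular of dimension $c$, with residue field $\bC(t)$. We construct perfect ideals $K_i \subset B$ of codimension $c$ such that
\begin{compactenum}
\item $t$ is regular on $B/K_i$, and $K_i$ reduces to $I_i$ modulo $t$,
\item $K_iA$ satisfies \eqref{eqn:star} and, for $i>0$, is linked to $K_{i-1}A$ by a good sequence.
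\end{compactenum}
Take $K_0 = IB$. Given $K_i$, lift the sequence linking $I_i$ to $I_{i+1}$ to a sequence $\alpha \subset K_i$, and choose $\beta \subset K_i$ whose image in $A$ is good. The resultant of the degree $D$ parts of $\alpha + \lambda\beta$ is a nonzero polynomial in $\lambda$ over $\bC(t)$. So $\gamma = \alpha + t^N\beta$ has good image in $A$ for some $N \ge 1$. Put $K_{i+1} = (\gamma):K_i$. Then $t$ is regular on $B/(\gamma)$, and the linear forms are a regular sequence on $B_{\fm B}/(\gamma)$. This gives both properties for $K_{i+1}$.

The number of generators of $K_n$ is unchanged by these reductions and does not increase under localization. Hence $\dev J = \dev K_n \ge \dev K_nA$, and we finish by applying \eqref{eqn:swap} $n$ times.
\end{proof}

\section{Hilbert--Burch ideals with two more generators.}

\subsection{Three length calculations.}

In this subsection $S = \bC[x,y,z]$, and $\fb \subset S$ is a homogeneous perfect ideal of codimension 2 that is generically a complete intersection. Let $b = (b_0,\dots,b_d)$ be the signed maximal minors of its minimal Hilbert--Burch matrix. A pair $(p,q)$ of forms of the same positive degree is {\bf admissible} if $\fb + (p,q)$ has finite colength.

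\begin{lemma} \label{lem:embed}
Let $(p,q)$ and $(p',q')$ be admissible, with $pq'-p'q \in \fb$. If $(b,p,q)$ is balanced, then so is $(b,p',q')$.
\end{lemma}

\begin{proof}
Put $T = S/\fb$ and $N_j = \rH_j(b)$. Each nonzero $N_j$ is a Cohen--Macaulay $T$-module of dimension 1, and it is free of rank $\binom{d-1}{j}$ at the minimal primes of $T$. So $\rH_2(p,q;N_j) = 0$, and the Koszul complex of $p,q$ on $N_j$ has Euler characteristic 0. Writing $\lambda_j = \ell(N_j/(p,q)N_j)$, we get
\[
\ell(\rH_j(b,p,q)) = \ell(\rH_0(p,q;N_j)) + \ell(\rH_1(p,q;N_{j-1})) = \lambda_j + \lambda_{j-1}.
\]
Thus $(b,p,q)$ is balanced if and only if $\lambda_j = \binom{d-1}{j}\lambda_0$ for all $j$. This condition depends only on the ideal $(p,q)T$. It is unchanged if we multiply that ideal by a homogeneous nonzerodivisor $w$ of $T$, since $\lambda_j$ then increases by $\ell(N_j/wN_j) = \binom{d-1}{j}\ell(T/wT)$. For general $\tau \in \bC$, both $w = p+\tau q$ and $w' = p'+\tau q'$ are nonzerodivisors, and $w'(p,q)T = w(p',q')T$.
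\end{proof}

The next lemma is the numerical form of Huneke's theorem for a basic double link.

\begin{lemma} \label{lem:bdl}
Let $(p,q)$ be admissible, and assume that $x,p,q$ is a regular sequence. If $(b,p,q)$ is balanced, then so is $(xb,p,q)$.
\end{lemma}

\begin{proof}
Put $U = S/(p,q)$, a Cohen--Macaulay ring of dimension 1. We have $\rH_j(b,p,q) = \rH_j(b;U) = Z_j/B_j$, where $Z_j$ and $B_j$ are the cycles and boundaries. Since $x$ is regular on $U$, we have $\rH_j(xb;U) = Z_j/xB_j$. The Koszul complex of $b$ is split exact at the minimal primes of $U$, so $B_j$ is torsion-free of rank $\binom{d}{j}$. The length of $\rH_j$ therefore increases by $\ell(B_j/xB_j) = \binom{d}{j}\ell(U/xU)$.
\end{proof}

The last step adjoins a socle element. On a linked ideal this has the effect of trimming a generator, in the sense of \cite{trimming}.

\begin{lemma} \label{lem:socle}
In the situation of Lemma~\ref{lem:bdl}, assume that $f = (xb,p,q)$ is balanced. Let $g$ be a form of positive degree with $(x,y,z)g \subseteq (f)$ and $g \notin (x,p,q)$. Then
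\[
\ell(\rH_j(f,g)) \le \binom{d+1}{j}\,\ell(\rH_0(f,g)) \qquad \text{for all } j.
\]
\end{lemma}

\begin{proof}
Write $\rH_\bullet = \rH_\bullet(f) = \rH_\bullet(xb;U)$, and let $e_0,\dots,e_d$ be the basis of the degree 1 term of the Koszul complex over $U$. The columns $h_1,\dots,h_d$ of the Hilbert--Burch matrix are 1-cycles, and their product is, up to sign,
\[
\zeta = \sum_{i=0}^d (-1)^i\, b_i\; e_0 \wedge \cdots \wedge \widehat{e_i} \wedge \cdots \wedge e_d .
\]
The boundaries in degree $d$ are the multiples of $x\zeta$. If $g\zeta = wx\zeta$, then $g - wx$ annihilates $\fb U$, which contains a nonzerodivisor. This would give $g \in xU$, contrary to our assumption. So $g\,h_1 \cdots h_d \ne 0$ in $\rH_d$.

Multiplying by complementary products, we see that the classes $g\,h_{i_1}\cdots h_{i_j}$ with $i_1 < \cdots < i_j$ are linearly independent over $\bC$. Hence $\ell(g\rH_j) \ge \binom{d}{j}$. The kernel and cokernel of $g$ on $\rH_j$ therefore have length at most $\binom{d}{j}(\ell(\rH_0)-1)$, and $\ell(\rH_0)-1 = \ell(\rH_0(f,g))$. Now use the exact sequence
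\[
0 \to \rH_j/g\rH_j \to \rH_j(f,g) \to (0 :_{\rH_{j-1}} g) \to 0. \qedhere
\]
\end{proof}

\subsection{Pairs $(\fb,\Psi)$.}

We now describe the data that allow the three lemmas to be applied repeatedly. Given an ideal $\fb$ and a matrix $\Psi$ over $R$, let $\Sigma_k$ be the closed set of primes $\fp$ with $\mu(\fb_\fp) \ge k$, and let $\Lambda$ be the zero locus of the entries of $\Psi$. If $\fb$ has codimension 2, then $\Sigma_1 = \Spec R$ and $\Sigma_2 = V(\fb)$.

Let $D \ge 4$, and let $R$ have $D+1$ variables. We call $(\fb,\Psi)$ a {\bf pair of level $D$} if the following hold.
\begin{compactenum}[\rm (P1)]
\item The ideal $\fb$ is homogeneous and perfect of codimension 2. It has $D-1$ minimal generators, its initial degree is $D$, and $\reg R/\fb \le 2D-3$.
\item There is a graded free resolution
\[
0 \to R(-D)^{2D-2} \to R(-D+1)^{2D} \xrightarrow{\Psi} R^2 \to L \to 0,
\]
where $\fb L = 0$ and $L_\fp \cong (R/\fb)_\fp$ for all $\fp \notin \Lambda$.
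\item We have $\codim \Sigma_k \ge k+1$ for $k \ge 3$, and $\codim(\Lambda \cap \Sigma_k) \ge \max(k+2,5)$ for $k \ge 2$.
\end{compactenum}
For such a pair, $\Lambda \subseteq V(\fb)$. The matrix $\Psi$ has rank 2 off $V(\fb)$ and rank 1 on $V(\fb)\setminus\Lambda$. Its $2 \times 2$ minors generate $\fb$ off $\Lambda$, so they lie in $\fb$, because $\fb$ is unmixed. We will use the following dimension count several times.

\begin{lemma} \label{lem:general}
Let $Z$ be a locally closed subset of $\Spec R \setminus \Lambda$ on which $\Psi$ has constant rank $\rho$. If $u$ is a general $2D \times e$ matrix of linear forms, then the zero locus of $\Psi u$ has codimension at least $e\rho$ in $Z$.
\end{lemma}

\begin{proof}
The origin lies in $\Lambda$. So vanishing at a closed point of $Z$ imposes $e\rho$ independent linear conditions on $u$.
\end{proof}

\begin{proposition} \label{prop:seed}
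There is a pair of level $4$.
\end{proposition}

\begin{proof}
{\it The curve.} Let $C$ be a general curve of genus 10. By Brill--Noether theory \cite{acgh}, it has a line bundle $\eta$ of degree 6 with $h^0(\eta) = 2$, and it has no $g^2_8$. Hence $\cO_C(1) = \omega_C \otimes \eta^{-1}$ embeds $C$ in $\bP^4$ with degree 12. The image lies on no quadric \cite[Theorem 1.7]{fp}. So $R_2 \to \rH^0(\cO_C(2))$ is bijective, as both spaces have dimension 15. By Green's $\rH^0$ lemma \cite[Theorem 4.e.1]{green}, the map $R_1 \otimes \rH^0(\cO_C(k)) \to \rH^0(\cO_C(k+1))$ is surjective when $h^1(\cO_C(k-1)) \le 3$, which holds for all $k \ge 2$. So the ideal $\fa$ of $C$ is perfect, with $h$-vector $(1,3,6,2)$.

The module $W = \Ext^3_R(R/\fa,R)(-6) = \bigoplus_k \rH^0(\eta(k))$ is generated in degrees 0 and 1, because $\fa$ contains no quadrics. The map $R_1 \otimes W_0 \to W_1$ is the Petri map of $\eta$. It is injective \cite{gieseker}, and both sides have dimension 10. So $W$ is generated by $W_0$ and has no linear relations. This forces the minimal resolution of $R/\fa$ to be
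\[
0 \to R(-6)^2 \to R(-4)^9 \to R(-3)^8 \to R.
\]

{\it The quartic.} The module $W$ is presented by a $2 \times 9$ matrix of quadrics, of rank 2 off $C$ and rank 1 on $C$. Let $\phi$ be a $2 \times 2$ matrix whose columns are general $\bC$-linear combinations of these nine columns. Put $Q = R/(\det\phi)$, and let $X \subset \bP^4$ be the corresponding quartic. It contains $C$. By Bertini's theorem, the singular points of $X \setminus C$ are the zeros of $\phi$, and there are finitely many.

Near a point of $C$, after row operations, the columns of $\phi$ are $(u_i,w_i)$ with $w_i$ in the ideal of $C$. As $\phi$ varies, the values of the $u_i$ and the conormal vectors $dw_i$ at that point are arbitrary. The point is singular on $X$ only if $u_1\,dw_2 = u_2\,dw_1$, a condition of codimension 2. So $X$ is smooth along $C$. In particular, $Q$ is a normal Gorenstein domain. The module $M = \coker\phi$ is a maximal Cohen--Macaulay $Q$-module of rank 1 that surjects onto $W$. Its $Q$-dual $M^*$ is generated in degree 2.

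{\it The Serre construction.} Let $K$ be the kernel of $M \to W$. Then $K^* = M^*$,
\[
\Ext^1_Q(K,Q) = \Ext^2_Q(W,Q) = (R/\fa)(2),
\]
and $\Ext^i_Q(K,Q) = 0$ for $i \ge 2$. The generator of $\Ext^1$ defines an extension $0 \to Q(-2) \to E' \to K \to 0$ with $\Ext^i_Q(E',Q) = 0$ for all $i>0$. So $E = (E')^*(-2)$ is maximal Cohen--Macaulay of rank 2, and there is an exact sequence
\[
0 \to M^*(-2) \to E \to \fa Q \to 0 .
\]
It shows that $(\bigwedge^2 E)^{**} = M^*(-2)$, and that the lowest nonzero component of $E$ is $E_3$, of dimension 8. Since $\mu(E)$ is at most the multiplicity of $E$, which is 8, the module $E$ is generated by $E_3$. Its presentation over $R$ is an $8 \times 8$ matrix with determinant of degree 8, so it is linear.

{\it The pair.} Choose general $s_1,s_2 \in E_3$, and let $G$ be the cokernel of the injection $Q(-3)^2 \to E$ that they define. The mapping cone gives a resolution $0 \to R(-7)^2 \to R(-4)^8 \to R(-3)^6$ of $G$, so $G$ is perfect of codimension 2. Put
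\[
L = \Ext^2_R(G,R)(-7) = \coker(E^*(-3) \to Q^2).
\]
The dual resolution has the form required in (P2), and this defines $\Psi$. The element $s_1 \wedge s_2$ gives an injection $M(-4) \to Q$. Let $\fb \subset R$ be the preimage of its image. Then $R/\fb$ has the resolution $0 \to R(-6)^2 \to R(-4)^3 \to R$, which proves (P1).

At each point of $X$, one of $s_1,s_2$ spans a free summand of the sheaf associated to $E$. Indeed, on the smooth locus they are general sections of a globally generated bundle of rank 2 on a threefold, so they have no common zero. At the finitely many singular points, which are not on $C$, the image of $s_1$ in $\fa Q$ is a unit. Splitting off such a summand identifies $L$ locally with the cokernel of $s_1 \wedge s_2$. So $L$ and $R/\fb$ are locally isomorphic away from $\fm$. Hence $\Lambda = \{\fm\}$, and $\fb L = 0$ since $L$ has positive depth. This proves (P2). Finally, $\mu(\fb_\fp) \le 1 + \mu(M_\fp)$. So $\Sigma_3$ lies in the zero locus of $\phi$, which has codimension at least 4, and $\Sigma_4$ is empty. This proves (P3).
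\end{proof}

\begin{proposition} \label{prop:step}
Let $(\fb,\Psi)$ be a pair of level $D$ over $R$, and let $a$ be a general $2D \times 2$ matrix of linear forms of $R$. Put
\[
R' = R[x], \qquad g = \det(\Psi a), \qquad \fb' = x\fb R' + (g), \qquad \Psi' = \begin{bmatrix} x\Psi & \Psi a \end{bmatrix}.
\]
Then $(\fb',\Psi')$ is a pair of level $D+1$ over $R'$.
\end{proposition}

\begin{proof}
The form $g$ is nonzero, has degree $2D$, and lies in $\fm^2\fb$. It is prime to $x$, so $\fb' : x = \fb R'$. The exact sequence
\[
0 \to (R'/\fb R')(-1) \xrightarrow{x} R'/\fb' \to R'/(x,g) \to 0
\]
shows that $\fb'$ is perfect of codimension 2 and that $\reg R'/\fb' \le 2D-1$. Let $b_i$ be the minimal generators of $\fb$. In a relation $\sum r_i x b_i + rg = 0$ we have $x \mid r$, so $\sum r_ib_i \in \fm\fb R'$, and no coefficient has a nonzero constant term. Thus $\mu(\fb') = D$. The initial degree is $D+1$, so (P1) holds.

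Let $\Theta$ be the linear syzygy matrix of $\Psi$. If $x\Psi v + \Psi a w = 0$, then $x$ divides $w$ because $g$ is prime to $x$. Writing $w = xw'$, we find that $v + aw'$ lies in the image of $\Theta$. So the kernel of $\Psi'$ is freely generated by the $2D$ columns of the linear matrix
\[
\begin{bmatrix} \Theta & -a \\ 0 & x\cdot\mathrm{Id}_2 \end{bmatrix}.
\]
Both $x\fb$ and $g$ annihilate $L' = \coker \Psi'$. Where $x$ is invertible, $\fb'$ and $L'$ are extended from $\fb$ and $L$. So it remains to check the local conditions in (P2) and (P3) along $V(x)$, which we identify with $\Spec R$. There $\Lambda'$ is the zero locus $Z$ of $\Psi a$, and $Z$ contains $\Lambda$.

At a prime of $V(x)$ outside $Z$, some column $v$ of $\Psi a$ is unimodular. The determinants $\det(v,w)$, for $w$ a column of $\Psi$, then generate $\fb$ locally. So $L'$ is locally the quotient of $R'$ by $x\fb + (g)$. This proves (P2).

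We have $\Sigma'_k \cap V(x) \subseteq \Sigma_{k-1}$ for all $k \ge 2$, which gives $\codim \Sigma'_k \ge k+1$ for $k \ge 4$. For $k=3$, it is enough to show that $\Sigma'_3 \cap V(x)$ contains no minimal prime $\fp$ of $\fb$. The condition $g \notin \fp\fb_\fp$ is open in $a$. It holds for some $a$, since $g$ can be any $2 \times 2$ minor of $\Psi$ times the square of a linear form outside $\fp$. So $\fb_\fp = (g,b)$ for some $b$, and $\fb'$ is locally generated by $g$ and $xb$, as required.

Finally, Lemma~\ref{lem:general} and (P3) for $(\fb,\Psi)$ show that $Z$ has codimension at least 4 in $\Spec R$, and that $Z \cap \Sigma_{k-1}$ has codimension at least $k+1$ for $k \ge 3$. Adding 1 for the equation $x=0$ finishes the proof of (P3).
\end{proof}

\subsection{The main theorem.}

Fix a sequence of pairs of levels $4,5,6,\dots$ given by Propositions~\ref{prop:seed} and~\ref{prop:step}. For the pair $(\fb,\Psi)$ of level $D$, choose a general column $u$ of linear forms and put
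\[
\begin{bmatrix} p \\ q \end{bmatrix} = \Psi u, \qquad I_D = \fb + (p,q).
\]

\begin{theorem} \label{thm:main}
Let $D \ge 4$ and $I = I_D$.
\begin{compactenum}[\rm (a)]
\item The ideal $I$ is perfect of codimension $3$, with deviation $D-2$ and type $2D-2$.
\item For every prime $\fp \supseteq I$ we have $\mu(I_\fp) \le \codim \fp$. If $\codim \fp \le 4$, then $I_\fp$ is a complete intersection.
\item The ideal $I$ is strongly Cohen--Macaulay.
\item An ideal obtained from $I$ by an even number of links has deviation at least $D-2$. An ideal obtained by an odd number of links has deviation at least $2D-2$.
\end{compactenum}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:general}, $I$ has codimension at least 3. Since the $2\times 2$ minors of $\Psi$ lie in $\fb$, the row $(q,-p)$ defines a map $L(-D) \to R/\fb$ with image $I/\fb$. At each minimal prime of $\fb$, it is a surjection between modules of the same length. These primes include all associated primes of the perfect module $L$, so the map is injective. Let $0 \to F_2 \to F_1 \to R$ be the minimal resolution of $R/\fb$. The mapping cone is a resolution of $R/I$:
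\begin{equation} \label{eqn:res}
0 \to R(-2D)^{2D-2} \to R(-2D+1)^{2D} \oplus F_2 \to R(-D)^2 \oplus F_1 \to R.
\end{equation}
It is minimal, because $F_i$ is generated in degrees at most $2D-3+i$ by (P1).

(b) Put $k = \mu(\fb_\fp)$, so that $\mu(I_\fp) \le k + \mu(L_\fp)$. If $\fp \in \Lambda$, then $\mu(I_\fp) \le k+2$ and $\codim \fp \ge \max(k+2,5)$. If $\fp \notin \Lambda$, then $\mu(I_\fp) \le k+1$. In that case either $k=2$ and $I_\fp$ is a complete intersection, or $k \ge 3$ and $\codim\fp \ge k+2$ by (P3) and Lemma~\ref{lem:general}.

(c) We use induction on $D$. By (a) and (b), Lemma~\ref{lem:length} applies to each $I_D$. Five forms in three variables that generate an ideal of finite colength are always balanced: $\rH_2$ is the canonical module of $\rH_0$, and the Euler characteristic is 0. This settles $D=4$.

Assume that $I_D = \fb + (p,q)$ is strongly Cohen--Macaulay, and use the notation of Proposition~\ref{prop:step}. Write $I_{D+1} = \fb' + (p',q')$, and let $y,z$ be the last two entries of the column of linear forms that defines $p',q'$. Then
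\begin{equation} \label{eqn:column}
v := \begin{bmatrix} p' \\ q' \end{bmatrix} = xv_0 + yv_1 + zv_2,
\end{equation}
where $v_1,v_2$ are the columns of $\Psi a$, and all three $v_i$ lie in the column space of $\Psi$ over $R'$. The determinant of any two vectors in this column space lies in $\fb R'$. In particular, $pq' - p'q \in \fb R'$. Since $g = \det(v_1,v_2)$, we also have
\[
yg = \det(v,v_2) - x\det(v_0,v_2), \qquad zg = \det(v_1,v) - x\det(v_1,v_0).
\]
Together with $g \in \fb$, this gives $(x,y,z)g \subseteq x\fb R' + (p',q')$. By Lemma~\ref{lem:general} for $\Psi'$, the sequence $x,p',q'$ is regular.

Reduce $R'$ modulo $D-1$ general linear forms, and identify the quotient with $S = \bC[x,y,z]$. The image of $\fb$ is perfect of codimension 2, and it is generically a complete intersection by (P3). Let $b$ be its sequence of generators. The pairs $(p,q)$ and $(p',q')$ are admissible, and $x,p',q'$ is still a regular sequence. Modulo $x$, equation \eqref{eqn:column} expresses $p',q'$ in terms of $y,z$ by a matrix with determinant $g$. So $g$ generates the socle of $S/(x,p',q')$ \cite[Corollary 2.3.10]{bh}, and in particular $g \notin (x,p',q')$.

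By Lemma~\ref{lem:length} applied to $I_DR'$, the sequence $(b,p,q)$ is balanced. By Lemma~\ref{lem:embed} so is $(b,p',q')$, and by Lemma~\ref{lem:bdl} so is $(xb,p',q')$. Lemma~\ref{lem:socle} now gives the inequalities of Lemma~\ref{lem:length} for the generators $(xb,p',q',g)$ of $I_{D+1}$. So $I_{D+1}$ is strongly Cohen--Macaulay.

(d) Fix a nonzero form $b_0 \in \fb$ of degree $D$. Since $u$ is general, Lemma~\ref{lem:general} shows that $b_0,p,q$ is a regular sequence. We have $I \subseteq \fm^D$, and $\reg R/I = 2D-3$ by \eqref{eqn:res}. So a general Artinian reduction of $I$ satisfies \eqref{eqn:star} with $c=3$. Now apply Proposition~\ref{prop:minimal} and (a).
\end{proof}

\begin{remark}
The first of these ideals that cannot be linked to deviation at most 2 is $I_5$. It is generated by five quintics and one octic, and $R/I_5$ has degree 72 and minimal resolution
\[
0 \to R(-10)^8 \to R(-7)^2 \oplus R(-9)^{11} \to R(-5)^5 \oplus R(-8) \to R.
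\]
\end{remark}

\begin{remark}
Parts (b) and (c) are the hypotheses of the theorem of Herzog, Simis and Vasconcelos \cite{hsv}. So each $I_D$ is of linear type and has a Cohen--Macaulay Rees algebra.
\end{remark}

\begin{remark}
The shape $\fb + (p,q)$ is no restriction up to linkage. Let $\fa \subset R_\fm$ be any perfect ideal of codimension 3 and type $d$. Choose pairwise coprime nonzero $a_1,\dots,a_d \in \fm\fa$, with product $\Delta$, and extend $\Delta$ to a regular sequence $\Delta,p,q$ in $\fa$. The link has the form $(\Delta,p,q,g_1,\dots,g_d)$. Since $a_ig_i \in (\Delta,p,q)$, we may take $g_i = r_i\Delta/a_i$. After adding a multiple of $p$ to $r_i$, we may assume that $r_i$ is prime to $a_i$. Then $(\Delta,g_1,\dots,g_d)$ has codimension 2. It is perfect, being the ideal of maximal minors of $\mathrm{diag}(a_1,\dots,a_d)$ with the row $(r_1,\dots,r_d)$ appended.
\end{remark}

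\section{Smooth curves and larger codimension.}

The examples can be made smooth, in a fixed number of variables.

\begin{theorem}
For every $D \ge 4$, there is a smooth irreducible curve in $\bP^4$ whose homogeneous ideal is strongly Cohen--Macaulay and has no ideal with fewer than $D+1$ generators in its linkage class.
\end{theorem}

\begin{proof}
Restrict $I_D$ to a general $\bP^4$. By Theorem~\ref{thm:main}(b), we get the ideal of an arithmetically Cohen--Macaulay curve $Y$ that is locally a complete intersection. A general Artinian reduction of this ideal is also one of $I_D$. So it is strongly Cohen--Macaulay by Lemma~\ref{lem:length}, and its linkage class has the stated property by Proposition~\ref{prop:minimal}.

Link $Y$ to a curve $Y'$ by three general forms of large degree. By Bertini's theorem, $Y'$ is smooth away from $Y$. Along $Y$, the three forms are expressed in terms of local equations $y_1,y_2,y_3$ of $Y$ by a $3 \times 3$ matrix. A dimension count shows that this matrix has corank at most 1 everywhere, and is invertible outside a finite set that avoids any prescribed finite set. After a change of bases it is $\mathrm{diag}(1,1,\delta)$, and $Y'$ is locally defined by $y_1,y_2,\delta$. So $Y'$ is reduced and locally a complete intersection.

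Repeat this to link $Y'$ to a curve $Y''$. This time the zeros of $\delta$ on $Y'$ avoid the finitely many singular points of $Y'$, and they are simple by Bertini's theorem. The local equations then show that $Y''$ is smooth. It is arithmetically Cohen--Macaulay, hence connected and irreducible. Its ideal is strongly Cohen--Macaulay because that property is preserved by an even number of links \cite{huneke}.
\end{proof}

Perfect ideals of codimension at most 2 lie in the linkage class of a complete intersection \cite{ps}. In every other codimension the deviation cannot be bounded.

\begin{theorem}
For every $c \ge 3$ and $D \ge 4$, there is a homogeneous strongly Cohen--Macaulay ideal of codimension $c$ in a polynomial ring that is generically a complete intersection and whose linkage class contains only ideals of deviation at least $D-2$.
\end{theorem}

\begin{proof}
Adjoin new variables $t_1,\dots,t_{c-3}$ and put $J = I_D + (t_1^D,\dots,t_{c-3}^D)$. This ideal is generically a complete intersection, and it has the same deviation and type as $I_D$. Its Koszul homology is that of $I_D$ tensored over $\bC$ with $\bC[t_1,\dots,t_{c-3}]/(t_1^D,\dots,t_{c-3}^D)$, so it is Cohen--Macaulay. Modulo general linear forms in the original variables, $J$ has an Artinian reduction of socle degree
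\[
2D-3 + (c-3)(D-1) = (c-1)(D-1)-1 .
\]
This reduction has initial degree $D$ and contains a regular sequence of $c$ forms of degree $D$. So it satisfies \eqref{eqn:star}, and Proposition~\ref{prop:minimal} applies.
\end{proof}

\begin{thebibliography}{ACGH}
\small
\setlength{\itemsep}{0pt}

\bibitem[ACGH]{acgh} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\it Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem[AH]{ah} L.~Avramov, J.~Herzog, The Koszul algebra of a codimension 2 embedding, {\it Math. Z.} {\bf 175} (1980), 249--260.

\bibitem[BH]{bh} W.~Bruns, J.~Herzog, {\it Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CVW1]{cvw} L.~W. Christensen, O.~Veliche, J.~Weyman, Free resolutions of Dynkin format and the licci property of grade 3 perfect ideals, {\it Math. Scand.} {\bf 125} (2019), 163--178.

\bibitem[CVW2]{trimming} L.~W. Christensen, O.~Veliche, J.~Weyman, Trimming a Gorenstein ideal, {\it J. Commut. Algebra} {\bf 11} (2019), 325--339.

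\bibitem[FP]{fp} G.~Farkas, M.~Popa, Effective divisors on $\overline{\mathcal M}_g$, curves on $K3$ surfaces, and the slope conjecture, {\it J. Algebraic Geom.} {\bf 14} (2005), 241--267.

\bibitem[Gi]{gieseker} D.~Gieseker, Stable curves and special divisors: Petri's conjecture, {\it Invent. Math.} {\bf 66} (1982), 251--275.

\bibitem[Gr]{green} M.~Green, Koszul cohomology and the geometry of projective varieties, {\it J. Differential Geom.} {\bf 19} (1984), 125--171.

\bibitem[GNW]{gnw} L.~Guerrieri, X.~Ni, J.~Weyman, The linkage class of a grade three complete intersection, {\tt arXiv:2412.00399}.

\bibitem[HSV]{hsv} J.~Herzog, A.~Simis, W.~V. Vasconcelos, Koszul homology and blowing-up rings, in {\it Commutative Algebra (Trento, 1981)}, Dekker, 1983, 79--169.

\bibitem[H1]{huneke} C.~Huneke, Linkage and the Koszul homology of ideals, {\it Amer. J. Math.} {\bf 104} (1982), 1043--1062.

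\bibitem[H2]{hunekestrong} C.~Huneke, Strongly Cohen--Macaulay schemes and residual intersections, {\it Trans. Amer. Math. Soc.} {\bf 277} (1983), 739--763.

\bibitem[HU]{hu} C.~Huneke, B.~Ulrich, The structure of linkage, {\it Ann. of Math.} {\bf 126} (1987), 277--334.

\bibitem[PS]{ps} C.~Peskine, L.~Szpiro, Liaison des vari\'et\'es alg\'ebriques I, {\it Invent. Math.} {\bf 26} (1974), 271--302.

\bibitem[SW]{sw} S.~V Sam, J.~Weyman, Koszul homology of codimension 3 Gorenstein ideals, {\it Proc. Amer. Math. Soc.} {\bf 142} (2014), 401--408.

\bibitem[V]{vasconcelos} W.~V. Vasconcelos, Koszul homology and the structure of low codimension Cohen--Macaulay ideals, {\it Trans. Amer. Math. Soc.} {\bf 301} (1987), 591--613.

\end{thebibliography}

\end{document}
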